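# Limits of universality of anisotropic exchange in semiconductor nanostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exchange of two-dimensional carriers with spin-orbit coupling linear in the wave vector is studied for confinement of arbitrary shape, to all orders in the spin rotation angle. For two carriers, the exchange is shown to be a rotated Heisenberg interaction with the unperturbed exchange constant, up to an explicit error that involves only the commutator of the spin-orbit fields and the transverse size of the structure. When this commutator is nonzero and the size is unrestricted, no universal form survives. A scalar potential and the Coulomb repulsion can then produce any set of exchange tensors on any planar graph, up to a common factor and to any accuracy.

---

In a quantum well without inversion symmetry, the spin of a carrier turns as the carrier moves, and this makes exchange anisotropic. Kavokin [1] argued that for spin-orbit terms linear in the wave vector the anisotropy is universal: two pseudospins have a Heisenberg coupling, with one of them rotated through an angle $\gamma$ fixed by the positions of the dots. The same form holds for one bond of the Hubbard model [2] and is used to interpret experiments on hole qubits [3]. The derivation in Ref. [1] assumes centrosymmetric dots and drops a residual spin-orbit term whose ground-state matrix elements vanish. Baruffa, Stano, and Fabian [4] confirmed the result to second order in the spin-orbit constants for symmetric double dots. Gangadharaiah, Sun, and Starykh [5] showed that it fails in fourth order, where an Ising term of the van der Waals type appears. Tserkovnyak and Kindermann [6] found that in a low-density Wigner crystal, exchange paths that form loops give further anisotropic terms and can make the exchange ferromagnetic. Interference of two paths also underlies the bond-dependent exchange in iridates [7].

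These works give neither a bound on the error of the universal Hamiltonian nor the set of Hamiltonians that can replace it. Here we obtain both. The bound, Eq. (13), needs no symmetry of the potential and no expansion in $\gamma$. The set, Eq. (23), turns out to be as large as time reversal allows for two spins, and the same holds bond by bond in any planar array. Its construction starts from the path interference of Ref. [6]. We show that three paths per bond suffice, and carry the argument through for the continuum Coulomb problem.

We describe electrons or holes by pseudospins $\mathbf j=\boldsymbol\sigma/2$, as in Ref. [1]. In units $\hbar^2/2m=1$, and up to a constant, the Hamiltonian of $N$ carriers is

$$H=\sum_i\left[-D_i^2+V(\mathbf r_i)\right]+\sum_{i<j}U(|\mathbf r_i-\mathbf r_j|),\qquad D_\mu=\partial_\mu+i\,\mathbf a_\mu\cdot\boldsymbol\sigma, \tag{1}$$

where $U(r)=e^2/\epsilon r$. The constant vectors $\mathbf a_x,\mathbf a_y$ describe the most general linear spin-orbit term, and $H_0$ denotes $H$ without them. A spinor is *transported* along a path if its derivative $D$ along the path is zero. The dependence of transport on the path is measured by

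$$F=2\,|\mathbf a_x\times\mathbf a_y| . \tag{2}$$

It is convenient to label two-spin states by quaternions, that is, by real multiples of SU(2) matrices. We put $|p\rangle=(1\otimes p)|S\rangle$, where $|S\rangle$ is the singlet. Then

$$\langle p|q\rangle=\tfrac12\,\mathrm{tr}\,p^\dagger q,\qquad (q_1\otimes q_2)|p\rangle=|q_2\,p\,q_1^\dagger\rangle,\qquad P_{12}|p\rangle=-|p^\dagger\rangle, \tag{3}$$

where $q_{1,2}\in\mathrm{SU(2)}$ and $P_{12}$ interchanges the spins. These states form a real four-dimensional space. The real symmetric matrices on it are exactly the operators $\mathrm{const}+\mathbf j_1\cdot\mathsf J\,\mathbf j_2$ with a real $3\times3$ tensor $\mathsf J$. The universal Hamiltonian reads

$$H_K(q)=J\,(1-|q\rangle\langle q|)=J\left(\tfrac34+\mathbf j_1\cdot q\,\mathbf j_2\,q^\dagger\right). \tag{4}$$

For dots at $(0,0)$ and $(R,0)$, Ref. [1] takes $q=q_0=\exp(-iR\,\mathbf a_x\cdot\boldsymbol\sigma)$, a rotation through $\gamma=2|\mathbf a_x|R$.

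We first need a definition of the exchange Hamiltonian that does not rely on perturbation theory. Let an isometry $I$ assign to each spin state $\xi$ a state with one carrier in each dot, and let $\Pi$ project on the $2^N$ lowest levels of $H$. Following des Cloizeaux [8], we set

$$H_{\rm ex}=W^\dagger HW,\qquad W=\Pi I\,(I^\dagger\Pi I)^{-1/2}. \tag{5}$$

The eigenvalues of $H_{\rm ex}$ are the exact energies.

This matrix can be estimated variationally. Suppose that, for some choice of the energy zero, $\langle\psi|H|\psi\rangle\ge G\|\psi\|^2$ with $G>0$ whenever $I^\dagger\psi=0$. Let $\Lambda\xi$ minimize $\langle\psi|H|\psi\rangle$ under the constraint $I^\dagger\psi=\xi$, and write the minimum as $\xi^\dagger M\xi$. Then $H\Lambda=IM$. Suppose also that $\|M\|\le G/2$ and $\vartheta\equiv\|\Lambda-I\|\le1/4$.

By the min-max principle, at most $2^N$ levels lie below $G$. If $\Pi'$ projects on them, $H\Lambda=IM$ gives $\|(1-\Pi')\Lambda\|\le\frac12\|(1-\Pi')I\|$, so that $\|(1-\Pi')I\|\le2\vartheta<1$. Hence there are exactly $2^N$ such levels, and $\Pi'=\Pi$. It follows that $I^\dagger W=(I^\dagger\Pi I)^{1/2}$ is within $2.2\vartheta^2$ of unity and that $\|(1-II^\dagger)W\|\le2\vartheta$. Since $I^\dagger(\Lambda-I)=0$, the matrix $\Lambda^\dagger W$ is within $4.2\vartheta^2$ of unity. The identity $(\Lambda^\dagger W)H_{\rm ex}=MI^\dagger W$ now yields

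$$\|H_{\rm ex}-M\|\le9\,\vartheta^2\|M\|. \tag{6}$$

Now take two carriers in dots at $(0,0)$ and $(R,0)$, in a potential of any shape. The ground state of $H_0$ is a singlet with a positive orbital function $\Phi_S$ [9] and energy $E_0$. Let the next level be a single triplet, with a real orbital function $\Phi_T$ and energy $E_0+J$. Let all other levels lie at or above $E_0+\Omega$. We define the transverse size $w$ by the operator inequality

$$y_1^2+y_2^2\le w^2\left[1+(H_0-E_0)/\Omega\right]. \tag{7}$$

For carriers confined to a strip $|y|\le y_0$ one can take $w=\sqrt2\,y_0$. A finite $w$ also exists for any confinement that is at least parabolic in $y$. With $b=Fw$, we assume

$$J\le\Omega/4,\qquad b^2\le\Omega/200 . \tag{8}$$

We transform each spinor by $g=\exp(-iy\,\mathbf a_y\cdot\boldsymbol\sigma)\exp(-ix\,\mathbf a_x\cdot\boldsymbol\sigma)$, a variant of the transformations of Ref. [10]. This gives exactly

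$$g^\dagger D_yg=\partial_y,\qquad g^\dagger D_xg=\partial_x+i\boldsymbol\beta(\mathbf r)\cdot\boldsymbol\sigma,\qquad|\boldsymbol\beta|\le F|y|. \tag{9}$$

Indeed, up to a rotation, $\boldsymbol\beta$ is the displacement of $\mathbf a_x$ when it is turned about $\mathbf a_y$ through the angle $2|\mathbf a_y|y$.

In the new frame, let $I$ multiply the singlet by $\Phi_S$ and the triplets by $\Phi_T$. The sign of $\Phi_T$ is chosen so that $\Phi_S+\Phi_T$ has carrier 1 in the first dot. A state $|p\rangle$ of this frame is the state $|q_0p\rangle$ of the original pseudospins at the dot centers. Measuring energies from $E_0$ and integrating by parts, we obtain the ground-state factorization

$$\langle\psi|H|\psi\rangle=\|(Q+iB)\psi\|^2,\qquad Q=\nabla-\nabla\ln\Phi_S . \tag{10}$$

Here $\nabla$ is the four-dimensional gradient. The vector $B$ has the components $\boldsymbol\beta(\mathbf r_i)\cdot\boldsymbol\sigma_i$ along $x_i$ and none along $y_i$.

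Let $\phi=I\xi$ with $|\xi|=1$, and let $I^\dagger\psi=0$. Then $\|Q\phi\|^2\le J$, $\|Q\psi\|^2\ge\Omega\|\psi\|^2$, and $\langle Q\phi|Q\psi\rangle=0$. Equations (7)–(9) give

$$\|B\phi\|^2\le\tfrac54b^2,\qquad\|B\psi\|\le b\sqrt{2/\Omega}\,\|Q\psi\|\le0.1\,\|Q\psi\| . \tag{11}$$

Therefore $\langle\psi|H|\psi\rangle\ge0.81\|Q\psi\|^2$, and we can take $G=0.81\,\Omega$. Also,

$$|\langle\phi|H|\psi\rangle|\le\|Q\phi\|\,\|B\psi\|+\|B\phi\|\,\|(Q+iB)\psi\|\le2b\,\|Q\psi\| .$$

Minimizing over $\psi$, we find $0\le I^\dagger HI-M\le5b^2$ and $\vartheta^2\le6.2\,b^2/\Omega$.

In $I^\dagger HI$, the term quadratic in $B$ lies between $0$ and $5b^2/4$. The terms linear in $B$ vanish within the singlet and within the triplet, because $\Phi_S$, $\Phi_T$, and $Q$ are real. What remains is

$$M_1=H_K(1)+|1\rangle\langle t|+|t\rangle\langle1|,\qquad t=-i\,\mathbf t\cdot\boldsymbol\sigma,$$

$$\mathbf t=2\int\left(\Phi_S\,\partial_{x_1}\Phi_T-\Phi_T\,\partial_{x_1}\Phi_S\right)\boldsymbol\beta(\mathbf r_1)\,d^2r_1d^2r_2 . \tag{12}$$

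Since $Q\Phi_S=0$, the Schwarz inequality gives $|\mathbf t|\le b\sqrt J$. The eigenvalues of $M_1$ are $-s,\,J,\,J,\,J+s$, where $s(J+s)=|\mathbf t|^2$, so that $s\le b^2$ however small $J$ is. Thus $M_1$ is within $b^2$ of the Hamiltonian (4) built on its own ground state, and $M$ is within $5b^2$ of $M_1$. Finally, $0\le M\le J+9b^2/4\le0.262\,\Omega$, so Eq. (6) applies and adds less than $15b^2$.

Restoring the frame and the units, we arrive at the first result. *For any potential satisfying Eqs. (7) and (8),*

$$\|H_{\rm ex}-E_0-H_K(q)\|\le21\,\frac{\hbar^2}{2m}F^2w^2,\qquad q=q_0\exp\!\left(i\varphi\,\frac{\mathbf t\cdot\boldsymbol\sigma}{|\mathbf t|}\right), \tag{13}$$

*where $\tan2\varphi=2|\mathbf t|/J$, $\varphi\le Fw\sqrt{\hbar^2/2mJ}$, and $J$ is the exchange constant without spin-orbit coupling.*

Neither $R$ nor $\gamma$ enters the error, and the strength of the Coulomb interaction enters only through $w$. The power $F^2$ cannot be improved, since the Ising term of Ref. [5] is of this order. The rotation itself depends on the confinement through Eq. (12), which averages the residual field over the current that carries the exchange.

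At $F=0$, the transformation (9) removes the spin-orbit terms for any $V$ and $N$. This is the known symmetry of equal Rashba and Dresselhaus couplings [11], and Eq. (4) with $J\ge0$ is then the only possibility for two carriers.

We now turn to $F\ne0$ and lift the restriction on $w$. We shall use a potential that confines the carriers near a graph, a device familiar from spectral geometry [12]. Take dots at $\mathbf R_1,\dots,\mathbf R_N$ and smooth simple arcs $c$, each joining two different dots. The arcs meet only at their ends and leave each dot in distinct directions. Call the whole figure $\Gamma$.

Let the measure $\nu$ have linear density $\eta\lambda_c>0$ on arc $c$, and let $\mu$ be $\nu$ plus a unit mass at each dot. With $n_\delta$ the normalized Gaussian of variance $\delta^2$ per coordinate, we define

$$\rho=\mu*n_\delta,\qquad V=\frac{\nabla^2\sqrt\rho}{\sqrt\rho}+V_b\,\frac{\nu*n_\delta}{\rho}. \tag{14}$$

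The barrier height is $V_b=U_0+G_0$, where $G_0>0$ and $U_0$ is the Coulomb energy of point carriers placed one in each dot. The potential (14) is smooth and grows as $r^2/4\delta^4$ at infinity. We shall take $\delta\to0$ first and $\eta\to0$ afterwards.

Put $\psi=f\prod_i\sqrt{\rho(\mathbf r_i)}$, and divide all $N$-particle integrals by $N!$. Let $X=(\mathbf x_1,\dots,\mathbf x_N)$ run over $\Gamma^N$, and let $\langle\cdots\rangle$ denote the average over Gaussian displacements $X\to X+z$. Integration by parts turns $\langle\psi|H-U_0|\psi\rangle$ into

$$\mathcal E_\delta(f)=\int d\mu^N(X)\,\Big\langle\sum_i|D_if|^2+\Big(kV_b+\sum_{i<j}U-U_0\Big)|f|^2\Big\rangle, \tag{15}$$

where $k$ counts the points $\mathbf x_i$ that lie on arcs rather than on dots.

For $I$ we use antisymmetrized products of the orbitals $n_\delta(\mathbf r-\mathbf R_i)/\sqrt\rho$. As $\delta\to0$ these approach the Gaussians $\sqrt{n_\delta(\mathbf r-\mathbf R_i)}$, so orthonormalizing them changes nothing in the limit. Up to this vanishing correction, $I^\dagger\psi$ is the value of $\bar f=\langle f\rangle$ at $(\mathbf R_1,\dots,\mathbf R_N)$.

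The limiting functional $\mathcal E$ is Eq. (15) without the average, keeping only derivatives along the arcs. The space $\Gamma^N$ consists of $k$-dimensional cells, in which $k$ carriers are on given arcs and the others are on given dots. Admissible functions are antisymmetric, have finite energy, and have matching boundary values on adjacent cells. In particular, they vanish if two carriers occupy one dot. With $\xi=f(\mathbf R_1,\dots,\mathbf R_N)$, grouping the cells by dimension gives

$$\mathcal E=\sum_{k\ge1}\eta^k\mathcal E_k,\qquad\|f\|^2=|\xi|^2+\sum_{k\ge1}\eta^k\|f\|_k^2,\qquad\mathcal E_k\ge G_0\|f\|_k^2 . \tag{16}$$

Two properties connect $\mathcal E_\delta$ with $\mathcal E$ at fixed $\eta$.

(i) If $\|f_\delta\|$ and $\mathcal E_\delta(f_\delta)$ are bounded as $\delta\to0$, then a subsequence has an admissible limit $f$, with $\|f_\delta\|\to\|f\|$, $I^\dagger\psi_\delta\to\xi$, and $\liminf\mathcal E_\delta(f_\delta)\ge\mathcal E(f)$.

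To see this, use the Gaussian Poincaré inequality $\langle|f-\bar f|^2\rangle\le\delta^2\langle|\nabla f|^2\rangle$. It shows that $f_\delta-\bar f_\delta\to0$ in mean square. Since $D$ has constant coefficients, $\langle|Df|^2\rangle\ge|D\bar f|^2$. The smooth functions $\bar f_\delta$ are therefore bounded in the Sobolev space $H^1$ on every cell. A subsequence converges weakly in $H^1$ and strongly in $L^2$, together with its boundary values. The energy inequality follows by lower semicontinuity if $U$ is replaced by the bounded continuous function $\min(U,n)$. We then let $n\to\infty$.

(ii) If $f$ is antisymmetric and Lipschitz, and vanishes where two carriers coincide, then it is the limit of a sequence as in (i) with $\limsup\mathcal E_\delta(f_\delta)\le\mathcal E(f)$.

For the proof, define a Lipschitz map $\pi$ from a thin neighborhood of $\Gamma$ to $\Gamma$. It projects on the nearest point, collapses the end pieces of length $l$ of each arc to the dots, and stretches the rest uniformly. Take

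$$\tilde f=\prod_i\exp\left[-i(\mathbf r_i-\pi\mathbf r_i)_\mu\,\mathbf a_\mu\cdot\boldsymbol\sigma_i\right]f(\pi\mathbf r_1,\dots,\pi\mathbf r_N),$$

and cut it off near the edge of the neighborhood, where $\rho$ is exponentially small. Up to $O(l)$, $|D_i\tilde f|$ equals the modulus of the covariant derivative of $f$ along the arc, and it is $O(l)$ where $\pi\mathbf r_i$ is a dot. As $\delta\to0$, the image of $\rho$ under $\pi$ reproduces the masses and densities of $\mu$ up to factors $1+O(l)$. Because $|\tilde f|\le C|\mathbf r_i-\mathbf r_j|$, the Coulomb integrand is bounded and continuous. Letting $\delta\to0$ and then $l\to0$ proves (ii).

Next we minimize $\mathcal E$ at given $\xi$, one order in $\eta$ at a time. Call a vertex of a cell *regular* if every dot holds one carrier there. At such a vertex $f$ is fixed by $\xi$ and antisymmetry, and at all other vertices $f=0$.

In a one-dimensional cell, one dot is vacant, so at most one end is regular. If neither end is regular, the minimizer $f_0$ of $\mathcal E_1$ is zero. Otherwise it is the transported spin state times a scalar function $u\ge0$, equal to 1 at the regular end and 0 at the other. This function is Lipschitz: at distance $s$ from the second end, finite energy gives $u=O(\sqrt s)$, so $u''=O(u/s)$ is integrable. Consequently $\mathcal E_1(f_0)=\kappa|\xi|^2$ with a spin-independent $\kappa$, and $\|f_0\|_1^2$ is also proportional to $|\xi|^2$.

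We extend $f_0$ into each two-dimensional cell by minimizing $\mathcal E_2$ with these boundary values. The cell is a rectangle. If the two carriers share an arc, finite Coulomb energy forces $f=0$ on the diagonal, and we treat the two triangles separately. In each rectangle or triangle, $f_0$ is a sum over its regular vertices of a scalar function times the spin state transported from that vertex. The energy can depend on spin only if there are two regular vertices. This happens only when the carriers are on different arcs $c,c'$ joining the same two dots, say 1 and 2.

Let $u_+$ and $u_-$ be the scalar functions belonging to the vertices $(\mathbf R_1,\mathbf R_2)$ and $(\mathbf R_2,\mathbf R_1)$. Each is nonzero on the boundary only along the two sides adjacent to its own vertex. Both are positive inside, by the maximum principle. Let $\mathcal E_{cc'}$ be the scalar energy of the rectangle, without the weight $\lambda_c\lambda_{c'}$. The function $|u_+-u_-|$ has the same boundary values as the unique minimizer $u_++u_-$, but differs from it. Its energy, which equals that of $u_+-u_-$, is therefore strictly larger, so the cross term is negative:

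$$K_{cc'}\equiv-\mathcal E_{cc'}(u_+,u_-)>0 . \tag{17}$$

The numbers $K_{cc'}=K_{c'c}$ do not depend on the weights $\lambda_c$.

Let $q_c$ be the transport matrix along $c$ from dot 1 to dot 2. In frames transported from dot 1, the spin states at the two vertices are $(1\otimes q_{c'}^\dagger)\xi$ and $-(q_c^\dagger\otimes1)P_{12}\xi$. The spin-dependent energy of the rectangle is thus given by the operator

$$\lambda_c\lambda_{c'}K_{cc'}\,(q_c^\dagger\otimes q_{c'}+q_{c'}^\dagger\otimes q_c)\,P_{12}.$$

We apply Eq. (3) and the quaternion identity $qp^\dagger q'+q'p^\dagger q=2\left(\langle q'|p\rangle q+\langle q|p\rangle q'-\langle q|q'\rangle p\right)$. This gives $\mathcal E_2(f_0)-\kappa\|f_0\|_1^2=\xi^\dagger H_2\xi$, where

$$H_2=\mathrm{const}-2\sum_{\rm bonds}\ \sum_{c\ne c'}\lambda_c\lambda_{c'}K_{cc'}\,|q_c\rangle\langle q_{c'}| . \tag{18}$$

The inner sum runs over ordered pairs of arcs of one bond and acts on the two spins of that bond.

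This successive minimization is asymptotically exact:

$$\inf_f\left[\mathcal E(f)-\eta\kappa\|f\|^2\right]=\eta^2\,\xi^\dagger H_2\xi+o(\eta^2), \tag{19}$$

whether $f$ runs over all admissible functions with the given $\xi$ or only over those in (ii).

For the lower bound, drop the cells with $k\ge3$, whose contribution is nonnegative for small $\eta$. If the remainder is at most $C\eta^2$, Eq. (16) gives $\mathcal E_1(f)\le\kappa|\xi|^2+O(\eta)$ and a bound on $\mathcal E_2(f)$. Hence $f\to f_0$ in energy on the one-dimensional cells. Every weak limit on the two-dimensional cells then has the boundary values of $f_0$, so $\liminf\mathcal E_2(f)\ge\mathcal E_2(f_0)$.

For the upper bound, approximate $f_0$ on each rectangle or triangle by a Lipschitz extension of its boundary values plus a smooth function of compact support. The approximation converges in energy by Hardy's inequality, since $U$ is bounded by a constant over the distance to the boundary. Set the function to zero wherever two carriers coincide. It is now continuous and piecewise Lipschitz on a subcomplex of a triangulation of $\Gamma^N$, so it has a Lipschitz extension to $\Gamma^N$, which we antisymmetrize. The higher cells add only $O(\eta^3)$, and Eq. (19) follows.

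We can now return to the plane. For sufficiently small $\delta$,

$$\mathcal E_\delta(f)\ge\tfrac34G_0\|f\|^2-G_0|I^\dagger\psi|^2 , \tag{20}$$

since a normalized sequence violating this would, by (i), have a limit violating Eq. (16). So for small $\eta$ the operator $H-U_0-\eta\kappa$ satisfies the first assumption behind Eq. (6), with $G=G_0/2$.

Equation (20) also keeps the minimizers $\Lambda\xi$ bounded. Applying (i) to them and (ii) to the trial functions, we obtain $M=\eta^2H_2+o(\eta^2)$ from Eq. (19), provided $\delta$ is small enough for each $\eta$. Equation (16) gives $\|(\Lambda-I)\xi\|^2=\|\Lambda\xi\|^2-|\xi|^2=O(\eta)$. By Eq. (6),

$$H_{\rm ex}=U_0+\eta\kappa+\eta^2H_2+o(\eta^2), \tag{21}$$

and all other levels lie at least $G_0/2$ above $U_0+\eta\kappa$.

It remains to choose the arcs. Take a straight interval along any direction $x$, with length a multiple of $2\pi/|\mathbf a_x|$, so that its transport matrix is unity. Replace it by a smooth detour $y=y(x)$ supported inside the interval. The transport matrices of all such detours form a semigroup, so their closure is a subgroup of SU(2).

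This subgroup is connected, because $y(x)$ can be scaled to zero. It is invariant under rotations about $\mathbf a_x$, because a detour can be shifted. For $F\ne0$, a low narrow bump gives a rotation about an axis not parallel to $\mathbf a_x$. The only closed subgroup with these properties is SU(2) itself, so finitely many detours approximate all of SU(2) to any given accuracy.

Given a planar graph, draw three arcs for each bond, each containing a straight piece. Magnify the drawing until every straight piece has room for these detours. Each $q_c$ can then be brought as close as we wish to any prescribed element of SU(2).

Let the desired coupling on a bond be the real symmetric matrix $T$, with eigenvalues $\tau_1\le\tau_2\le\tau_3\le\tau_4$ and orthonormal eigenvectors $p_1,\dots,p_4$. After an arbitrarily small change we may assume $\tau_1<\tau_2$. For $c=1,2,3$, define the nonzero quaternions

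$$v_c=\sqrt{\frac{\tau_2-\tau_1}{6}}\;p_1+\sqrt{\frac{2(\tau_3-\tau_2)}{3}}\,\cos\frac{2\pi c}{3}\;p_3+\sqrt{\frac{2(\tau_4-\tau_2)}{3}}\,\sin\frac{2\pi c}{3}\;p_4 . \tag{22}$$

Direct summation gives $-\sum_{c\ne c'}|v_c\rangle\langle v_{c'}|=T-\tau_2$. We choose arcs with $q_c$ close to $v_c/|v_c|$, and then weights such that $2\lambda_c\lambda_{c'}K_{cc'}=|v_c||v_{c'}|$. These three equations have a positive solution for any positive $K_{cc'}$, so the actual values of these Coulomb-dependent numbers are not needed.

Equations (18) and (21) now give the second result. *Fix any $\mathbf a_x,\mathbf a_y$ with $F\ne0$ and any nonzero strength of the Coulomb repulsion. Take any planar graph with $N$ vertices, any real $3\times3$ tensors $\mathsf J_{ij}$ on its bonds, and any $\varepsilon>0$. Then there are a smooth confining potential $V$, a constant $E$, and a scale $\eta>0$ such that*

$$\Big\|H_{\rm ex}-E-\eta^2\sum_{\langle ij\rangle}\mathbf j_i\cdot\mathsf J_{ij}\,\mathbf j_j\Big\|\le\varepsilon\,\eta^2, \tag{23}$$

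*and the $2^N$ spin levels are separated from all others by a gap larger than $\eta^2/\varepsilon$.*

Thus, for two carriers, the normalized exchange tensors are dense among all real tensors as soon as $F\neq0$, while at $F=0$ they are all rotations. Three arcs is the smallest number that achieves this in Eq. (18). With two arcs and $\langle q_1|q_2\rangle=\cos\theta$, the levels are proportional to $-1-\cos\theta,\ 0,\ 0,\ 1-\cos\theta$, so a degeneracy always remains.

For Rashba and Dresselhaus constants $\alpha_R$ and $\alpha_D$, one has $F=2m^2|\alpha_R^2-\alpha_D^2|/\hbar^4$. As an example, take $m=0.067\,m_e$, $w=30$ nm, and pure Rashba coupling with $\ell=\hbar^2/m\alpha_R=1\ \mu$m. The bound (13) is then about 43 neV at any interdot distance, or 0.4% of an exchange constant of 10 μeV.

The opposite regime requires loops with dimensions comparable to $\ell$. For two dots at opposite corners of a square ring of side $L$, one finds $\cos\theta=1-2\sin^4(L/\ell)$. At $L=\pi\ell/2$ the coupling is an isotropic ferromagnetic one in rotated axes, in line with Ref. [6].

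For quantum gates, Eq. (13) shows that keeping both carriers close to the interdot axis is enough to keep the exchange nearly isotropic in rotated axes. The dots need not be symmetric. For quantum simulation, Eq. (23) includes any finite piece of the Kitaev honeycomb model [13]. Earlier embeddings of such lattice models in quantum dots [14] or in the Schrödinger equation [15] use local magnetic fields, whereas here the only designed element is a scalar potential.

Both results have limits. The bound (13) is absolute, and it does not fix the form of the exchange once $J$ falls below it. Equation (23) is an existence result that uses narrow channels and weak links, and we have not estimated how large a coupling a real device could reach. Spin-orbit terms cubic in the wave vector are not included.

In conclusion, the rotated Heisenberg Hamiltonian holds for double dots of any shape and for any rotation angle, with an error of at most $21(\hbar^2/2m)F^2w^2$ under conditions (8). It is exact for all potentials only when $F=0$. For every $F\neq0$, a scalar potential can approximate any two-spin coupling allowed by time reversal, independently on each bond of a planar array.

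---

[1] K. V. Kavokin, Phys. Rev. B **69**, 075302 (2004).

[2] T. A. Kaplan, Z. Phys. B **49**, 313 (1983); L. Shekhtman, O. Entin-Wohlman, and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992).

[3] S. Geyer *et al.*, Nat. Phys. **20**, 1152 (2024); L. Massai *et al.*, arXiv:2608.16716.

[4] F. Baruffa, P. Stano, and J. Fabian, Phys. Rev. Lett. **104**, 126401 (2010); arXiv:1004.2610.

[5] S. Gangadharaiah, J. Sun, and O. A. Starykh, Phys. Rev. Lett. **100**, 156402 (2008).

[6] Y. Tserkovnyak and M. Kindermann, Phys. Rev. Lett. **102**, 126801 (2009).

[7] G. Jackeli and G. Khaliullin, Phys. Rev. Lett. **102**, 017205 (2009).

[8] J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960).

[9] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[10] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001); L. S. Levitov and E. I. Rashba, Phys. Rev. B **67**, 115324 (2003).

[11] J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett. **90**, 146801 (2003).

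[12] Y. Colin de Verdière, Ann. Sci. Éc. Norm. Supér. **20**, 599 (1987); P. Exner and O. Post, J. Geom. Phys. **54**, 77 (2005).

[13] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006).

[14] T. Cookmeyer and S. Das Sarma, arXiv:2310.18393.

[15] N. Schuch and F. Verstraete, Nat. Phys. **5**, 732 (2009).
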